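# A short proof of the convergence of the Ricci iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rubinstein's theorem that the Ricci iteration exists and converges on a compact Kähler manifold with a unique Kähler–Einstein metric. It covers every time step and every sign of the first Chern class. Earlier proofs in the Fano case take as input the properness of an energy functional, a theorem that rests on Ricci flow smoothing or on weak geodesics in the space of Kähler metrics. We use only the Calabi–Yau theory, the Hörmander–Tian integrability lemma and Bochner's formula. The new step is an estimate, uniform in the initial metric, derived from the inequality $\log\lambda\le\lambda-1$ and one linear equation. It also gives a short proof of the properness theorem itself.

**Contents**

1. Introduction
2. Earlier approaches
3. The iteration and the convergence theorem
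4. Energy functionals and a priori estimates
5. The case of negative or zero first Chern class
6. The case of positive first Chern class

Bibliography

## 1. Introduction

The aim of this article is to prove the convergence theorem of [R1] by elementary means. The Ricci iteration is the backward Euler scheme for the Kähler–Ricci flow. An energy decreases along it, so its limit points are Einstein. The difficulty, on a Fano manifold, is to prevent the orbit from escaping to infinity.

We settle this by looking at a single step of very large length $1/s$. Such a step turns out to land close to the Einstein metric, wherever it starts.

A finite-dimensional model shows the mechanism. Consider the equation
$$Lx=Q(x)+sy,$$
where $L$ is invertible, $|Q(x)|\le C|x|^{1+\epsilon}$ on the unit ball, and $y$ lies in a bounded set. For small $\delta$ there is no solution with $|x|=\delta$, as long as $s$ is below a threshold independent of $y$. A continuous branch of solutions issuing from the origin is therefore trapped near it.

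In our problem $y$ is essentially the potential of the initial metric, which is bounded only in integral norms. The nonlinear term must then be estimated without any control of derivatives. This is possible because that term has a sign, so that its $L^1$ norm is simply its integral.

## 2. Earlier approaches

The iteration was introduced by Rubinstein [R1]; see also Keller [Ke]. For Fano manifolds and time steps $\tau>1$, the proof in [R1] takes existence from Bando and Mabuchi [BM]. It obtains compactness from Tian's properness theorem, Myers' theorem, and a bound on Green's function for varying metrics. Berman, Boucksom, Eyssidieux, Guedj and Zeriahi [BBEGZ] treated $\tau=1$ by pluripotential theory. Darvas and Rubinstein [DR2] allowed all time steps as well as holomorphic vector fields, and Zhang [Zh] extended this to constant scalar curvature. These last two works go beyond the case of a unique Einstein metric, which is the only one we consider.

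All these proofs assume or quote properness. Its original proof, by Tian [T2] and Tian–Zhu [TZ], smooths the metrics on Aubin's continuity path by the Ricci flow. Phong, Song, Sturm and Weinkove [PSSW] followed this with a second argument that yields linear growth. The proof of Darvas and Rubinstein [DR1] uses instead the metric completion of the space of potentials, Berndtsson's convexity theorem, and the regularity of weak minimizers.

We keep the continuity path and Tian's plan of controlling it near its Einstein end. The control now comes from the direct estimate in Proposition 6.3, whose proof is, as far as we know, new. No flow, geodesic, weak solution or Riemannian comparison theorem is needed. The other steps adapt known arguments, which we credit and prove where they occur.

**Setup and notation.** Let $M$ be a compact connected Kähler manifold of dimension $n$, and put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a Kähler form $\eta=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}\,dz^i\wedge d\bar z^j$ write $\operatorname{Ric}\eta=-dd^c\log\det g$ and $\Delta_\eta=\operatorname{tr}_\eta dd^c$.

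Fix a Kähler form $\omega$ with $V=\int_M\omega^n$. Let $\mathcal H$ be the set of smooth $\varphi$ with $\omega_\varphi:=\omega+dd^c\varphi>0$, and set
$$\nu=\frac{\omega^n}{V},\qquad \nu_\varphi=\frac{\omega_\varphi^n}{V}=e^{F_\varphi}\nu,\qquad \hat\varphi=\varphi-\sup\varphi,\qquad \Delta=\Delta_\omega,\qquad \Delta_\varphi=\Delta_{\omega_\varphi}.$$
Norms refer to $\omega$ and $\nu$. Constants may always depend on $(M,\omega)$.

Besides linear elliptic theory, we quote only the following classical facts. None of them involves an Einstein metric.

**(S1)** [A1, Y] For $a\ge0$ and smooth $h$, the equation $F_\varphi=a\varphi+h+c$ has a solution $(\varphi,c)\in\mathcal H\times\mathbb R$, and $\omega_\varphi$ is unique.

**(S2)** [Y, Ko] A bound on $\|e^{F_\varphi}\|_{L^{2n}}$ gives a bound on $\operatorname{osc}\varphi$. (For this exponent Moser iteration suffices. See [GSS] for another elementary proof.)

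**(S3)** (Chern–Lu; [L], [R2, §7]) If $\operatorname{Ric}\eta\ge-A\eta$, then $\Delta_\eta\log\operatorname{tr}_\eta\omega\ge-A-B\operatorname{tr}_\eta\omega$, where $B\ge0$ depends only on $\omega$.

**(S4)** (Evans–Krylov; [Bl, Theorem 5.1]) Bounds on $\|\varphi\|_{C^1}$, $\sup\Delta\varphi$ and $\|F_\varphi\|_{C^1}$ give a bound on $\|\varphi\|_{C^{2,\gamma}}$, for some $\gamma\in(0,1)$ depending on them.

**(S5)** (Hörmander, Tian [T1]) There are $\alpha,C>0$ such that $\int e^{\alpha|\hat\varphi|}d\nu\le C$ for all $\varphi\in\mathcal H$. In particular $\|\hat\varphi\|_{L^2}$ is bounded on $\mathcal H$.

**(S6)** (Bochner) For smooth real $u$ and $X=g^{i\bar j}u_{\bar j}\partial_i$,
$$\int(\Delta_\eta u)^2\eta^n=\int\big(|\bar\partial X|^2+R_{i\bar j}X^i\overline{X^j}\big)\eta^n.$$

## 3. The iteration and the convergence theorem

**Definition 3.1** [R1]. Let $\Omega$ be a Kähler class with $\mu\Omega=c_1(M)$, where $\mu\in\mathbb R$, and let $\tau>0$. A *time $\tau$ Ricci iteration* is a sequence of Kähler forms $\eta_0,\eta_1,\ldots$ in $\Omega$ such that
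$$\eta_k=\eta_{k-1}+\tau\mu\,\eta_k-\tau\operatorname{Ric}\eta_k,\qquad k\ge1.$$

**Theorem 3.2.** *Suppose that $\mu\Omega=c_1(M)$ and that $\Omega$ contains exactly one Kähler–Einstein form. For every Kähler form $\eta_0\in\Omega$ and every $\tau>0$, the time $\tau$ Ricci iteration starting at $\eta_0$ exists for all $k$, is unique, and converges in $C^\infty$ to the Kähler–Einstein form.*

This contains Proposition 3.3 of the 2007 version of [R1], which requires $\tau>1/\mu$ when $\mu>0$.

If $\mu\neq0$, multiply the forms and $\tau$ by $|\mu|$. We may thus assume $\mu\in\{-1,0,1\}$. From now on the reference form $\omega$ is the Einstein form, so $\operatorname{Ric}\omega=\mu\omega$.

We normalize potentials by the Aubin–Mabuchi energy
$$E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int\varphi\,\omega^j\wedge\omega_\varphi^{n-j},\qquad dE|_\varphi(u)=\int u\,d\nu_\varphi .$$
Each Kähler form in $\Omega$ has exactly one potential in $\mathcal H_0=\{\varphi\in\mathcal H:E(\varphi)=0\}$.

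Put $s=1/\tau$. One step of the iteration takes $\theta\in\mathcal H_0$ to a solution $\varphi\in\mathcal H_0$ of
$$\operatorname{Ric}\omega_\varphi=(\mu-s)\,\omega_\varphi+s\,\omega_\theta. \tag{1}$$
Since $\operatorname{Ric}\omega_\varphi=\mu\omega-dd^cF_\varphi$, this is equivalent to
$$F_\varphi=c-(\mu-s)\varphi-s\theta\quad\text{for some }c\in\mathbb R. \tag{2}$$
We also allow $s=0$, where (1) is the Einstein equation. By (S1), there is exactly one solution whenever $s\ge\mu$.

## 4. Energy functionals and a priori estimates

On $\mathcal H_0$ the functionals of Aubin [A2] take the form
$$J(\varphi,\theta)=\int(\theta-\varphi)\,d\nu_\varphi,\qquad I(\varphi)=J(0,\varphi)+J(\varphi,0)=\int\varphi\,(1-e^{F_\varphi})\,d\nu .$$
Let $u=\theta-\varphi$. Subtracting $E(\theta)-E(\varphi)=0$ and integrating by parts gives the usual expression
$$J(\varphi,\theta)=\frac1V\sum_{l=0}^{n-1}\frac{n-l}{n+1}\int\frac{\sqrt{-1}}{2\pi}\,\partial u\wedge\bar\partial u\wedge\omega_\theta^l\wedge\omega_\varphi^{n-1-l}.$$
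So $J(\varphi,\theta)\ge0$, with equality only if $\varphi=\theta$. Comparing coefficients gives $J(\theta,\varphi)\le nJ(\varphi,\theta)$, and hence
$$\frac{I(\varphi)}{n+1}\le J(0,\varphi)\le I(\varphi),\qquad \frac{I(\varphi)}{n+1}\le J(\varphi,0)\le I(\varphi). \tag{3}$$
The functional of Ding [D] becomes
$$D(\varphi)=-\frac1\mu\log\int e^{-\mu\varphi}d\nu\quad(\mu\ne0),\qquad D(\varphi)=\int\varphi\,d\nu\quad(\mu=0).$$

We first show that a bound on $I$ controls solutions of (2). The next statement is known from pluripotential theory [Ze, GZ]. The proof is a simple case of the auxiliary equation method of Chen–Cheng [CC] and Guo–Phong–Tong [GPT].

**Lemma 4.1.** *If $\varphi\in\mathcal H_0$ and $I(\varphi)\le A$, then $0\le\sup\varphi\le C(A)$, and $\int e^{p|\hat\varphi|}d\nu\le C(A,p)$ for every $p>0$.*

*Proof.* We have $\sup\varphi=J(0,\varphi)+\|\hat\varphi\|_{L^1}$, so the first claim follows from (3) and (S5). Consequently
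$$a:=\int(1-\hat\varphi)\,d\nu_\varphi=1+\sup\varphi+J(\varphi,0)\le C(A).$$
By (S1) there is $v\in\mathcal H$ with $\sup v=0$ and $\omega_v^n=a^{-1}(1-\hat\varphi)\,\omega_\varphi^n$.

Let $\epsilon=\min\{1,\alpha/p\}$. At a minimum point of $\hat\varphi-\epsilon v$ we have $\omega_\varphi\ge\epsilon\omega_v$, and so $1-\hat\varphi\le a\epsilon^{-n}$ there. Since $v\le0$, the minimum is at least $-a\epsilon^{-n}$. Thus $|\hat\varphi|\le\epsilon|v|+a\epsilon^{-n}$ on $M$. Now apply (S5) to $v$. ∎

**Lemma 4.2.** *Let $\varphi,\theta\in\mathcal H_0$ satisfy (2), with $0\le s\le A$ and $I(\varphi)\le A$.*

*(i) One has $\|e^{F_\varphi}\|_{L^{4n}}\le C(A)\,\|e^{s|\hat\theta|}\|_{L^{8n}}$.*

*(ii) If $I(\theta)\le A$, then $\|\varphi\|_{C^0}\le C(A)$.*

*(iii) If $\|\theta\|_{C^m}\le A$ for some $m\ge0$, then $\omega_\varphi\ge\omega/C(A)$ and $\|\varphi\|_{C^{m+1}}\le C(A,m)$.*

*Proof.* (i) Write $F_\varphi=b-(\mu-s)\hat\varphi-s\hat\theta$ with $b\in\mathbb R$. Jensen's inequality gives $\int F_\varphi\,d\nu\le0$, so $b\le C$ by (S5). Therefore $e^{F_\varphi}\le Ce^{(A+1)|\hat\varphi|}e^{s|\hat\theta|}$. Apply the Cauchy–Schwarz inequality and Lemma 4.1.

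(ii) Lemma 4.1, applied to $\theta$, bounds the right side of (i). Then (S2) bounds $\operatorname{osc}\varphi$, and Lemma 4.1 bounds $|\sup\varphi|$.

(iii) This is the standard Chern–Lu argument, as in [R2, §7]. Since $I(\theta)\le2A$, part (ii) bounds $\varphi$. The function $F_\varphi$ vanishes somewhere, so (2) bounds $c$ and $F_\varphi$.

By (1), $\operatorname{Ric}\omega_\varphi\ge-(A+1)\omega_\varphi$. Using (S3) and $\Delta_\varphi\varphi=n-\operatorname{tr}_{\omega_\varphi}\omega$, we get
$$\Delta_\varphi\big(\log\operatorname{tr}_{\omega_\varphi}\omega-(B+1)\varphi\big)\ge\operatorname{tr}_{\omega_\varphi}\omega-C.$$
The maximum principle bounds $\operatorname{tr}_{\omega_\varphi}\omega$. As $F_\varphi$ is bounded, $\omega/C\le\omega_\varphi\le C\omega$. In particular $\Delta\varphi$ is bounded, and hence so is $\|\varphi\|_{C^1}$.

If $m\ge1$, then (2) bounds $\|F_\varphi\|_{C^1}$, and (S4) bounds $\|\varphi\|_{C^{2,\gamma}}$. If $m\ge2$, then $\theta$ is bounded in $C^{m-1,\gamma}$, and Schauder estimates for the differentiated equation bound $\|\varphi\|_{C^{m+1,\gamma}}$. ∎

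Convergence now reduces to two inequalities.

**Lemma 4.3.** *Let $\omega_{\psi_k}$, with $\psi_k\in\mathcal H_0$, be a Ricci iteration. Suppose there are $\epsilon,\epsilon',C>0$ such that*
$$D(\psi_k)\le D(\psi_{k-1})-\epsilon\,J(\psi_k,\psi_{k-1})\quad\text{for all }k\ge1, \tag{4}$$
$$D\ge\epsilon' I-C\quad\text{on }\mathcal H_0. \tag{5}$$
*Then $\psi_k\to0$ in $C^\infty$.*

*Proof.* The hypotheses give $\sup_kI(\psi_k)<\infty$ and $\sum_kJ(\psi_k,\psi_{k-1})<\infty$. By Lemma 4.2(ii) the sequence is bounded in $C^0$. By Lemma 4.2(iii) and induction on $m$, it is bounded in every $C^m$, with $\omega_{\psi_k}\ge\omega/C$.

Every subsequence therefore has a further subsequence along which $(\psi_k,\psi_{k-1})$ converges smoothly to some $(\varphi,\theta)\in\mathcal H_0\times\mathcal H_0$. This pair satisfies (1) and $J(\varphi,\theta)=0$. So $\varphi=\theta$ and $\operatorname{Ric}\omega_\varphi=\mu\omega_\varphi$. By uniqueness of the Einstein form, $\varphi=0$. ∎

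When $s\ge\mu$, inequality (4) is a consequence of convexity in one variable. Compare [R1, Proposition 4.2] and [DR2, §4].

**Lemma 4.4.** *If $\varphi,\theta\in\mathcal H_0$ satisfy (2) with $s\ge\max\{\mu,0\}$, then $D(\varphi)\le D(\theta)-J(\varphi,\theta)$.*

*Proof.* The function $\Lambda(t)=\log\int e^{t(\theta-\varphi)}d\nu_\varphi$ is convex, and $\Lambda'(0)=J(\varphi,\theta)$. For any $s$, equation (2) says that
$$\nu=e^{-c+\mu\varphi+s(\theta-\varphi)}\,\nu_\varphi. \tag{6}$$
It follows that $D(\theta)-D(\varphi)$ equals $(\Lambda(s)-\Lambda(s-\mu))/\mu$ if $\mu\ne0$. If $\mu=0$, then $c=\Lambda(s)$ and the difference equals $\Lambda'(s)$. In both cases it is $\Lambda'(t)$ for some $t\ge0$, and so it is at least $\Lambda'(0)$. ∎

## 5. The case of negative or zero first Chern class

*Proof of Theorem 3.2 for $\mu\le0$.* Here $s>\mu$, so each step has a unique solution, and Lemma 4.4 gives (4). By Jensen's inequality and (3),
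$$D(\theta)\ge\int\theta\,d\nu=J(0,\theta)\ge\frac{I(\theta)}{n+1}.$$
This is (5), and Lemma 4.3 applies. ∎

## 6. The case of positive first Chern class

Let $\mu=1$. It remains to prove (5), and to prove unique solvability and (4) for $s<1$. All three come from letting $s$ vary in $[0,1]$ with $\theta$ fixed. This is Aubin's continuity path, traversed from its Einstein end.

The first two lemmas are classical. They follow Matsushima [M], Aubin [A2] and Bando–Mabuchi [BM], and formula (7) is due to Ding and Tian [D, DT].

**Lemma 6.1.** *Let $\varphi,\theta\in\mathcal H_0$ satisfy (2) with $s\in[0,1]$, and put $L=\Delta_\varphi+1-s$. Then $\int\Delta_\varphi u\cdot Lu\,d\nu_\varphi\ge0$ for every smooth real $u$, with equality only if $u$ is constant. In particular $\Delta+1$ is invertible.*

*Proof.* Take $\eta=\omega_\varphi$ in (S6). By (1) and $\int u\,\Delta_\varphi u\,d\nu_\varphi=-\int|X|^2_{\omega_\varphi}d\nu_\varphi$, the integral equals
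$$\int\big(|\bar\partial X|^2_{\omega_\varphi}+s|X|^2_{\omega_\theta}\big)\,d\nu_\varphi\ge0 .$$
Suppose it vanishes. If $s>0$, then $X=0$. If $s=0$, then $\omega_\varphi=\omega$ and $X$ is holomorphic. The flow of $\operatorname{Re}X$ must preserve the only Einstein form in $\Omega$, so $dd^cu=\mathcal L_{\operatorname{Re}X}\,\omega=0$. In both cases $u$ is constant.

Taking $s=0$ and $\varphi=0$ shows that the self-adjoint elliptic operator $\Delta+1$ has no kernel. ∎

**Lemma 6.2.** *Fix $\theta\in\mathcal H_0$. For each $s\in[0,1]$, equation (2) has exactly one solution $(\varphi_s,c_s)\in\mathcal H_0\times\mathbb R$. It depends smoothly on $s$, it starts at $(\varphi_0,c_0)=(0,0)$, and*
$$c_s=\int_0^sJ(\varphi_t,\theta)\,dt,\qquad c_1=D(\theta). \tag{7}$$

*Proof.* The linearization in $(\varphi,c)$ of the system formed by (2) and $E(\varphi)=0$ is
$$C^{2,\gamma}\times\mathbb R\to C^{\gamma}\times\mathbb R,\qquad (u,b)\mapsto\Big(Lu-b,\ \int u\,d\nu_\varphi\Big).$$
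This map has index zero, and it is injective by Lemma 6.1. By the implicit function theorem and elliptic regularity, every solution lies on a locally unique smooth branch parametrized by $s$.

Along a branch,
$$L\dot\varphi=\dot c-(\theta-\varphi),\qquad\int\dot\varphi\,d\nu_\varphi=0.$$
Integrating the first equation against $\nu_\varphi$ gives $\dot c=J(\varphi,\theta)$. Moreover, by Lemma 6.1,
$$\frac d{ds}J(\varphi,\theta)=\int(\theta-\varphi)\,\Delta_\varphi\dot\varphi\,d\nu_\varphi=-\int L\dot\varphi\cdot\Delta_\varphi\dot\varphi\,d\nu_\varphi\le0.$$
Since $J(\varphi,0)\le J(\varphi,\theta)+\|\theta\|_{C^0}$, it follows from (3) that $I(\varphi)$ stays bounded as $s$ increases. By Lemma 4.2(iii) the branch stays in a $C^\infty$-compact subset of $\mathcal H_0\times\mathbb R$, so it continues up to $s=1$.

The branch through the solution $(0,0)$ at $s=0$ gives existence. The branches through any two solutions at $s_0$ agree at $s=1$, by (S1). The set where they agree is open and closed in $[s_0,1]$, which gives uniqueness.

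Finally, at $s=1$ the equation reads $\nu_\varphi=e^{c_1-\theta}\nu$. Integrating it gives $c_1=D(\theta)$. ∎

The bounds in this proof depend on $\theta$. The main point is that for small $s$ they can be made independent of it.

**Proposition 6.3.** *There are $\delta\in(0,1]$ and $C$, depending only on $(M,\omega)$, such that for all $\theta\in\mathcal H_0$ and $s\in[0,\delta]$,*
$$I(\varphi_s)<\delta\qquad\text{and}\qquad\|e^{F_{\varphi_s}}\|_{L^{4n}}\le C.$$

*Proof.* Write $\varphi=\varphi_s$, $F=F_\varphi$ and $I=I(\varphi)$. No constant below depends on $\theta$ or $s$. Assume for the moment that
$$I\le1,\qquad s\le s_1:=\min\{1,\alpha/(8n)\}. \tag{8}$$
Then Lemma 4.2(i) and (S5) give
$$\|e^F\|_{L^{4n}}\le C. \tag{9}$$

Consider $S=\int F(e^F-1)\,d\nu$, whose integrand is nonnegative. Since $e^F-1$ has mean zero, (2), (9) and (S5) give
$$S=(1-s)I+s\int\hat\theta\,(1-e^F)\,d\nu\le I+Cs. \tag{10}$$
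We shall bound $I$ in turn by a higher power of $S+s$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_\varphi$ with respect to $\omega$. The error made in linearizing the Monge–Ampère operator at $\omega$ is
$$Q:=\Delta\varphi-F=\sum_j(\lambda_j-1-\log\lambda_j)\ge0 .$$
Because $\int Fe^Fd\nu\ge\int(e^F-1)\,d\nu=0$, we obtain
$$\|Q\|_{L^1}=-\int F\,d\nu\le S.$$
In terms of $Q$, equation (2) reads
$$(\Delta+1)\varphi=Q+s(\hat\varphi-\hat\theta)+\text{const}.$$

By Lemma 6.1 we can solve $(\Delta+1)w=1-e^F$, and integrating this equation shows that $\int w\,d\nu=0$. Hence, using (S5),
$$I=\int\varphi\,(\Delta+1)w\,d\nu=\int w\,\big(Q+s(\hat\varphi-\hat\theta)\big)\,d\nu\le\|w\|_{C^0}\,(S+Cs). \tag{11}$$

It remains to see that $w$ is small. The inequality $|e^x-1|\le|x|(1+e^x)$ gives $(e^F-1)^2\le F(e^F-1)(1+e^F)$, and therefore
$$|e^F-1|^{2n}\le\big(F(e^F-1)\big)^{1/2}(1+e^F)^{2n}.$$
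By the Cauchy–Schwarz inequality and (9), $\int|e^F-1|^{2n}d\nu\le CS^{1/2}$. The Sobolev embedding and the elliptic estimate for the fixed invertible operator $\Delta+1$ now give
$$\|w\|_{C^0}\le C\|w\|_{W^{2,2n}}\le C\|e^F-1\|_{L^{2n}}\le CS^{1/(4n)}.$$
Combining this with (10) and (11), we find that (8) implies
$$I\le C_1(I+s)^{1+1/(4n)}. \tag{12}$$

Choose $\delta\in(0,s_1]$ with $C_1(2\delta)^{1+1/(4n)}<\delta$. By (12), the continuous function $s\mapsto I(\varphi_s)$ never takes the value $\delta$ on $[0,\delta]$. It vanishes at $s=0$, so it stays below $\delta$. Thus (8), and with it (9), holds on all of $[0,\delta]$. ∎

As a consequence we recover Tian's properness theorem, in the linear form of [PSSW].

**Corollary 6.4.** *For all $\theta\in\mathcal H_0$ one has $D(\theta)\ge\frac{\delta}{n+1}I(\theta)-C$.*

*Proof.* For $s\le\delta$, Proposition 6.3 and (S5) give
$$J(\varphi_s,\theta)=\int\theta\,d\nu_{\varphi_s}+J(\varphi_s,0)\ge\sup\theta-\|\hat\theta\|_{L^2}\|e^{F_{\varphi_s}}\|_{L^2}\ge J(0,\theta)-C.$$
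For $s>\delta$ use $J(\varphi_s,\theta)\ge0$. Insert these bounds in (7) and apply (3). ∎

*Proof of Theorem 3.2 for $\mu=1$.* Each step has a unique solution, by (S1) if $s\ge1$ and by Lemma 6.2 if $s<1$. Corollary 6.4 is (5).

For $s\ge1$, Lemma 4.4 gives (4). For $0<s<1$, we use (6), Jensen's inequality, and the bound $c_s\le c_1=D(\theta)$ from (7):
$$D(\varphi_s)=c_s-\log\int e^{s(\theta-\varphi_s)}d\nu_{\varphi_s}\le c_s-sJ(\varphi_s,\theta)\le D(\theta)-sJ(\varphi_s,\theta).$$
(A similar computation appears in [PSSW, §5].) This is (4) with $\epsilon=s$, and Lemma 4.3 completes the proof. ∎

**Remark 6.5.** The Fano case is argued in [R1] under the hypothesis that $M$ is Kähler–Einstein and has no nonzero holomorphic vector field. The proof above covers that formulation directly. In Lemma 6.1 the holomorphic field $X$ then vanishes, whichever Einstein form $\omega_\varphi$ is. Lemma 6.2 at $s=0$ then shows, as in [BM], that the Einstein form is unique.
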